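# A short proof of the approximate domain Markov property for rigid Ising interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheissari and Lubetzky proved that the maximum of the low-temperature 3D Ising interface over a region, conditioned on all walls outside that region, has the same centering and Gumbel tails as without the conditioning. We give a short proof of this theorem and of their two companion theorems. The only inputs are classical: Dobrushin's infinite-volume state and wall decomposition, the bulk cluster expansion, and the FKG inequality.

## 1. Introduction

Dobrushin [D] proved that the 3D Ising interface is rigid at low temperature. Gheissari and Lubetzky proved a law of large numbers for its maximum [GL1], and then tightness and Gumbel tails [GL2]. In [GL3] they showed that these tails persist over a region $S$ after conditioning on the whole interface outside $S$.

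To my knowledge, theirs is the only proof of this last theorem. It uses a new grouping of walls, a shape theorem for tall pillars proved by an eleven-step surgery, a map exchanging isolated pillars, a two-pillar estimate, and a revealing scheme. It also imports a submultiplicativity estimate from [GL2], which rests on an earlier shape theorem. Chen and Lubetzky [CL] adapted the isolated-pillar method to Potts interfaces.

**What is new.** We replace all of this by two observations.

1. After adding decorations, the *conditioned* interface is exactly a planar hard-core gas with nonnegative weights. The conditioning affects only the weights of particles that reach $\partial S$. Conditional rigidity and mixing then take a few lines each (Section 2).
2. A tall plus cluster with a bad base has a small witness for this defect. Conditioning on the witness alone, and comparing with a vertically shifted state, shows that bad bases are rare. This replaces both shape theorems and also gives submultiplicativity (Section 3).

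No estimate from [GL1, GL2, GL3] is used. We also improve the constant error in the pillar comparison of [GL3] to an exponentially small one.

Several tools are borrowed. Grouping walls with bulk clusters goes back to [BLP, HKZ]. The device that makes cluster weights nonnegative is known for planar contours; see [IST, §3.1]. Lemma 3 is a disagreement argument in the style of [vdB]. Cut points, tilings, and the monotone comparison made after exposing a plus cluster appear in [GL1, GL2, GL3]. There that comparison relies on a shape theorem, whereas here it replaces one. We apply FKG only to Ising measures, never to the law conditioned on walls.

### 1.1 Setting and classical inputs

Throughout, $\beta$ is large, $C,c>0$ are absolute constants that may change from line to line, and $\varepsilon$ stands for $Ce^{-\beta}$. Distances are in the sup norm.

Cells and faces are the closed unit cubes and closed unit squares of $\mathbb Z^3$. A set of cells or faces is *connected* if its union is connected. This is the $*$-connectivity of [GL3], and paths and clusters refer to it. For sets of faces, $\cap$ means common faces. Let $\rho$ be the vertical projection onto $\mathbb R^2=\mathbb R^2\times\{0\}$. We call the faces of this plane *squares* and fix a square $o$. The cell $(x,j)=x\times[j-1,j]$ lies in *layer* $j$.

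For a spin configuration $\sigma$ on cells, $\partial\sigma$ is the set of faces separating opposite spins. Its components are *contours*. The ground state is plus in layers $\le0$ and minus in layers $\ge1$. Let $\mu_n$ be the Ising measure in $\Lambda_n=[-n,n]^2\times\mathbb R$ with this boundary condition and weight $e^{-\beta}$ per face of $\partial\sigma$. Its infinite contour is $\mathcal I$. The limit $\mu=\lim\mu_n$ exists and is invariant under horizontal translations [D, BLP].

An *interface* is a connected set $I=\partial\sigma_I$, where $\sigma_I$ differs from the ground state in finitely many cells. Its excess area $m(I)$ is the number of its vertical faces plus twice the number of its horizontal faces that have plus above and minus below.

A horizontal face of $I$ is a *ceiling face* if no other face of $I$ has the same projection. The other faces are *wall faces*, and their components are *walls*. There are at most $2m(I)$ wall faces. The *shadow* $\operatorname{sh}(I)$ is the union of their projections. The *hull* is the shadow together with the bounded components of its complement. The fibre $I(p)=\{t:(p,t)\in I\}$ is a single, locally constant integer off the shadow, and is $0$ off the hull. A *standard wall* is an interface with exactly one wall.

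**Wall decomposition** [D]. Every interface is uniquely a fibrewise sum $I(p)=\sum_iW_i(p)$ of finitely many standard walls with disjoint shadows. Every such sum is an interface, with $\operatorname{sh}(I)=\bigcup\operatorname{sh}(W_i)$ and $m(I)=\sum m(W_i)$.

**Cluster expansion** [KP]. There is a function $\phi$ on finite connected sets of faces, invariant under lattice symmetries, with $|\phi(X)|\le e^{-c\beta|X|}$, such that for interfaces $I$ in $\Lambda_n$,
$$\mu_n(\mathcal I=I)\propto\exp\Big(-\beta m(I)-\sum_{X\subset\Lambda_{n+1},\ X\cap I\ne\emptyset}\phi(X)\Big).\tag{1}$$
Indeed, given $\mathcal I=I$, the finite contours form a hard-core gas in $\Lambda_n$ that avoids $I$, with weight $e^{-\beta}$ per face. Expand the logarithm of its partition function, and let $\phi(X)$ be the total weight of the clusters for which $X$ is the set of faces touching the cluster.

**The conditioning.** Let $S\subset[-n,n]^2$ be a union of $|S|$ squares. Let $J$ be an interface in $\Lambda_n$ whose shadow avoids $\operatorname{int}S$ and whose height over $\operatorname{int}S$ is constant. A standard wall is *inner* if its hull lies in $S\setminus\operatorname{sh}(J)$. Condition $\mu_n$ on the event
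$$\{\mathcal I=J+I\text{ for some sum }I\text{ of inner walls}\},$$
and let $\nu$ be the resulting law of $I$. For a set $B$ of squares, let $M_B$ be the greatest height of a horizontal face of $I$ over $B$.

If $S$ is simply connected and $J$ is the sum of the exterior walls $\mathbf W$, this event is $\mathbf I_{\mathbf W}$ in [GL3]. Then $I$ is their restricted interface and $M_S$ is their $\bar M_S$. We write $\nu_N$ for the case where $n=N$, $S=[-N,N]^2$ and $J$ is flat. It is the law of $\mathcal I$ under $\mu_N$.

### 1.2 Results

Let $\mathcal K_h$ be the plus cluster of $(o,1)$ within layers $1,\dots,h$, and let $A_h$ be the event that it meets layer $h$. Put
$$a_h=e^{-\alpha_h}=\mu(A_h),\qquad a_0=1,\qquad\bar\alpha=\log(1+e^{4\beta}),$$
$$m_s^*=\min\{h\ge1:\alpha_h>\log s-2\beta\},\qquad\gamma=s\,a_{m_s^*}.$$

**Theorem 1** ([GL3, Theorem 1 and Remark 1.1]). *Let $d>2$ and $\beta>\beta_0(d)$. Suppose $s=|S|\ge s_0(\beta,d)$ and $|\partial S|\le s^{1-1/d}$. Then, for every $n$ and $J$ and every $1\le k\le\beta^{-2}\log s$,*
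$$(1-\varepsilon)\gamma e^{-\bar\alpha k}\le\nu(M_S\ge m_s^*+k)\le(1+\varepsilon)\gamma e^{-\alpha_k},\tag{2}$$
$$\exp\big(-(1+\varepsilon)\gamma e^{\bar\alpha k}\big)\le\nu(M_S<m_s^*-k)\le\exp\big(-(1-\varepsilon)\gamma e^{\alpha_k}\big).\tag{3}$$
*The bounds (3) also hold for $k=0$. Moreover $e^{-2\beta-\varepsilon}<\gamma<e^{2\beta}$, the limit $\alpha=\lim\alpha_h/h$ exists, and $0\le\bar\alpha-\alpha\le\varepsilon$.*

The *pillar* $\mathcal P_x$ is the plus cluster of $(x,1)$ in $\sigma_I$ within layers $\ge1$, viewed from its root $x$. Its height $\operatorname{ht}\mathcal P_x$ is its highest layer.

**Theorem 2** ([GL3, Theorems 3 and 2], the latter sharpened). *Let $\beta>\beta_0$, let $n,S,J$ be arbitrary, and let $x$ be a square of $S$.*

(a) *For all $h\ge1$, $\nu(M_x\ge h)\le e^{-(4\beta-C)h}$.*

(b) *If $\Delta=\operatorname{dist}(x,\partial S)$ and $1\le h\le c\Delta$, then both*
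$$\left|\frac{\nu(\operatorname{ht}\mathcal P_x\ge h)}{\mu(\operatorname{ht}\mathcal P_o\ge h)}-1\right|\quad\text{and}\quad\big\|\nu(\mathcal P_x\in\cdot\mid\operatorname{ht}\mathcal P_x\ge h)-\mu(\mathcal P_o\in\cdot\mid\operatorname{ht}\mathcal P_o\ge h)\big\|_{\rm TV}$$
*are at most $e^{-c\beta\Delta}$.*

## 2. The conditioned interface is a hard-core gas

Shift vertically so that $J$ has height $0$ over $\operatorname{int}S$. Then $J+I$ is the disjoint union of two sets of faces: $J'$, which is $J$ without the squares of $S$, and $I_S$, which consists of the faces of $I$ projecting into $S$. The terms of (1) with $X\cap J'\ne\emptyset$ do not depend on $I$. Hence
$$\nu(I)\propto\exp\Big(-\beta m(I)-\sum_{X\cap I_S\ne\emptyset}\tilde\phi(X)\Big),\qquad\tilde\phi(X)=\phi(X)\mathbf 1\{X\subset\Lambda_{n+1},\ X\cap J'=\emptyset\}.$$
Define
$$\psi(X,I)=|\phi(X)|\,|X\cap I_S|-\tilde\phi(X)\mathbf 1\{X\cap I_S\ne\emptyset\},$$
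so that $0\le\psi(X,I)\le2|X||\phi(X)|$. By symmetry, $\kappa=\sum_{X\ni f}|\phi(X)|$ does not depend on the face $f$. Thus $\sum_X|\phi(X)||X\cap I_S|=\kappa(|S|+m(I))$, and
$$\nu(I)\propto e^{-(\beta+\kappa)m(I)}\prod_Xe^{\psi(X,I)}=\sum_{\mathcal D}w(I,\mathcal D),$$
where
$$w(I,\mathcal D)=e^{-(\beta+\kappa)m(I)}\prod_{X\in\mathcal D}\big(e^{\psi(X,I)}-1\big).$$
Here $\mathcal D$ runs over finite sets of *decorations*, that is, finite connected sets of faces that share a face with $I$. We set $w=0$ unless $I$ is a sum of inner walls. Then
$$0\le w(I,\mathcal D)\le\exp\Big(-\beta m(I)-c\beta\sum_{X\in\mathcal D}|X|\Big).\tag{4}$$

The shadow of $\Gamma=(I,\mathcal D)$ is $\operatorname{sh}(I)\cup\bigcup_{X\in\mathcal D}\rho(X)$, and its hull is defined as before. Call $\Gamma$ an *atom* if its shadow is nonempty and connected. Put $m(\Gamma)=m(I)$ and $\|\Gamma\|=m(I)+\sum_{X\in\mathcal D}|X|$. The shadow of an atom has diameter at most $C\|\Gamma\|$ and contains at most $C\|\Gamma\|$ lattice points.

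**Lemma 1.** *Sample a finite set $\omega$ of atoms with disjoint shadows, with probability proportional to $\prod_{\Gamma\in\omega}w(\Gamma)$. The sum of their interfaces has law $\nu$. The weight of an atom whose hull lies in $\operatorname{int}S$ does not depend on $(n,S,J)$.*

*Proof.* If $\rho(X)\subset\operatorname{int}S$, then $\tilde\phi(X)=\phi(X)$ and $X\cap I_S=X\cap I$. For such $X$, the value $\psi(X,I)$ does not involve $(n,S,J)$, and it is unchanged by a common vertical shift of $X$ and $X\cap I$. This proves the last assertion.

Take any $(I,\mathcal D)$ and a component $U$ of its shadow. Let $I^U$ be the sum of the standard walls of $I$ with shadow in $U$. The remaining walls add a constant $t_U$ on the connected set $U$. So over $U$, the interface $I$ is $I^U$ raised by $t_U$. Lowering the decorations over $U$ by $t_U$ gives an atom $(I^U,\mathcal D^U)$ with shadow $U$. This is a bijection onto finite sets of atoms with disjoint shadows: to invert it, add the interfaces and raise the decorations again.

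It remains to check that $w$ factorizes. We may assume that all walls are inner, since otherwise both sides vanish. The excess area is additive. If $t_U=0$, the factors of the decorations over $U$ are unchanged. If $t_U\ne0$, then $U$ lies in a bounded component of the complement of the shadow of an inner wall. Hence $U\subset\operatorname{int}S$, and these factors are unchanged by the first paragraph. ∎

**Lemma 2.** *There is an absolute constant $C_0$ such that, for every $p\in\mathbb R^2$,*
$$\sum_{\text{atoms }\Gamma:\ p\in\operatorname{hull}\Gamma}e^{-C_0\|\Gamma\|}\le1.$$

*Proof.* Let $\Gamma=(I,\mathcal D)$ have shadow $U$. Let $Y$ consist of the faces of the decorations and the faces of $I$ whose projection meets $U$. Then $|Y|\le C\|\Gamma\|$.

Each component of $\mathbb R^2\setminus U$ has connected boundary, since $U$ is connected, and $I$ is flat over it. A path in $I$ between two points over $U$ can therefore be rerouted to stay over $U$. So $Y$ is connected. The unbounded component shows that $Y$ has a point of height $0$, and this point is within distance $|Y|$ of $p$.

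There are thus at most $C^k$ choices of $Y$ with $|Y|=k$. Given $Y$, there are at most $2^k$ choices of $I$, since $I$ is determined by its vertical faces. For large $C_0$,
$$\sum_{\mathcal D}\prod_{X\in\mathcal D}e^{-C_0|X|/2}\le\exp\Big(\sum_{X\subset Y\text{ connected}}e^{-C_0|X|/2}\Big)\le e^k.$$
The whole sum is at most $\sum_{k\ge1}(2eC)^ke^{-cC_0k}\le1$. ∎

Since the weights are nonnegative, deleting atoms shows that given distinct atoms all lie in $\omega$ with probability at most the product of their weights. Summing over the possible values of $\omega\cap\mathcal A$ gives, for any class $\mathcal A$ and any function $g\ge0$,
$$\mathbb P\Big(\sum_{\Gamma\in\omega\cap\mathcal A}g(\Gamma)\ge t\Big)\le\exp\Big(-t+\sum_{\Gamma\in\mathcal A}w(\Gamma)e^{g(\Gamma)}\Big).\tag{5}$$
For a finite set $P\subset\mathbb R^2$, let $I[P]$ be the sum of the interfaces of the atoms of $\omega$ whose hull meets $P$. It has the same fibres as $I$ over $P$. Taking $g=(\beta-C_0)m$ in (5), and using (4) and Lemma 2, we get
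$$\mathbb P\big(m(I[P])\ge t\big)\le e^{|P|-(\beta-C_0)t}.\tag{6}$$

**Proof of Theorem 2(a).** Let $P$ consist of the centre of $x$. If $M_x\ge h$, then $I[P]$ reaches height $h$, so it has at least four vertical faces in each of the layers $1,\dots,h$. Apply (6) with $t=4h$. ∎

For a planar lattice box $B$, let $B^r$ be the closed box obtained by enlarging it by $r$ on every side.

**Lemma 3 (mixing).** *Let $\nu,\nu'$ be two conditional laws, with regions $S,S'$, and suppose $B^r\subset\operatorname{int}S\cap\operatorname{int}S'$. Let the event $E$ depend on the horizontal faces over $B$, and the event $G$ on those over squares outside $B^r$. Then*
$$|\nu(E\cap G)-\nu'(E)\nu(G)|\le|B|e^{-c\beta r}.$$

*Proof.* Sample the two gases $\omega,\omega'$ independently. Join two atoms of $\omega\cup\omega'$ if their shadows meet. Let $\mathcal Q$ be the union of the components that contain an atom whose hull meets $B$. Call the pair *good* if all shadows in $\mathcal Q$, and hence all their hulls, lie in $B^r$.

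On good pairs, exchange $\omega\cap\mathcal Q$ with $\omega'\cap\mathcal Q$. This is an involution that respects the hard-core constraint, and by Lemma 1 it preserves probabilities. The new first interface agrees with the old second one over $B$, and with the old first one outside $B^r$. Therefore
$$\mathbb P(\omega\in E\cap G,\ \text{good})=\mathbb P(\omega'\in E,\ \omega\in G,\ \text{good}).$$

If the pair is not good, there is a path of distinct atoms $\Gamma_1,\dots,\Gamma_k$ in $\omega\cup\omega'$ such that the hull of $\Gamma_1$ meets $B$ and $\sum\|\Gamma_i\|\ge cr$. By (4), a given path occurs with probability at most $\prod_i2e^{-c\beta\|\Gamma_i\|}$. Use half of this exponent to extract a factor $e^{-c'\beta r}$. All the intersections involved contain lattice points, so summing over the atoms one at a time gives
$$\mathbb P(\text{not good})\le4|B|e^{-c'\beta r}\sum_{k\ge1}\Big(\sup_p\sum_{\Gamma:\,p\in\operatorname{hull}\Gamma}C\|\Gamma\|e^{-c\beta\|\Gamma\|/2}\Big)^k.$$
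By Lemma 2, the last series is at most $1/4$ for large $\beta$. ∎

## 3. Tall plus clusters

This section concerns only the unconditioned measures $\mu_N$ and $\mu$.

### 3.1 Peierls bounds for spins

Under $\mu_N$, let $\mathcal C_+$ be the plus cluster that contains the plus boundary cells. On the eight cells around a vertex, $\sigma_{\mathcal I}$ is constant if $\mathcal I$ misses that vertex, and equals $\pm\sigma$ otherwise. So $\sigma_{\mathcal I}$ is constant on plus clusters, and it is plus on $\mathcal C_+$. Touching faces of $\mathcal I$ have touching plus cells, so $\mathcal C_+$ contains the plus cell of every face of $\mathcal I$. It follows that $\sigma=\sigma_{\mathcal I}$ on both sides of every face of $\mathcal I$, and that
$$M_x=\max\{j:(x,j)\in\mathcal C_+\}.\tag{7}$$

Call a face of $\partial\sigma$ *excited* if it is vertical, or if it has plus above and minus below. A set of faces is excited if all its faces are.

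**Lemma 4.** *Under $\mu_N$ or $\mu$, a given finite set $F$ of faces is excited with probability at most $(Ce^{-\beta})^{|F|}$.*

*Proof.* The event is local, so it suffices to treat $\mu_N$. Sum over the $2^{|F|}$ ways to split $F$ into a part $F_1$ in $\mathcal I$ and a part $F_2$ in finite contours. Let $P$ consist of the projected midpoints of $F_1$. The faces of $F_1$ are excited for $\sigma_{I[P]}$, so $m(I[P])\ge|F_1|$. By (6), this has probability at most $(Ce^{-\beta})^{|F_1|}$.

Given $\mathcal I$, apply (5) to the gas of finite contours. Take $\mathcal A$ to be the contours that contain a face of $F_2$, and $g$ to be $\beta-C$ times the number of faces. This gives the factor $(Ce^{-\beta})^{|F_2|}$. ∎

Say that $F$ is *anchored* at a cell $v$ if it is contained in a connected set of at most $5|F|$ faces that touches $v$. There are at most $C^m$ such sets of size $m$. Hence, under $\mu_N$ or $\mu$,
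$$\mathbb P(\text{some excited set of size}\ge m\text{ is anchored at }v)\le(Ce^{-\beta})^m.\tag{8}$$

A *slice* is a connected component of the plus cells in a single layer $\ge1$. The *rim* of a finite slice is the set of vertical faces on its outer boundary. A rim is connected and excited, and its size is at least the perimeter of the slice's bounding rectangle. So it has at least 4 faces, and at least 6 if the slice has more than one cell. Distinct slices have disjoint rims.

A *tree* is a finite family of finite slices whose touching graph has a spanning tree of maximum degree at most 6. Its rim is the union of their rims.

The rim of a tree is anchored at each cell $v$ of the tree. To see this, join $v$, and one contact point for each edge of the spanning tree, to the relevant rims by straight rows of horizontal faces. Each slice needs at most seven rows, and each row has at most half as many faces as that slice's rim.

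Under $\mu_N$ all slices are finite. A plus path in layers $\ge1$ whose endpoints are at distance $r$ gives, by erasing loops, a path of slices. This is a tree with at least $r$ rim faces. So by (8),
$$\mathbb P(v\text{ is joined to distance }r\text{ by a plus path in layers}\ge1)\le e^{-r}.\tag{9}$$
This event is local, so (9) also holds under $\mu$. In particular these clusters are $\mu$-a.s. finite, and $\mu_N(A_h)\to a_h$.

Given all other spins, a cell above a plus cell is plus with probability at least $e^{-\bar\alpha}$. Apply this above a top cell of $\mathcal K_h$. Apply it also above $(o,0)$, which by symmetry is plus with probability $1-a_1$. We obtain
$$a_{h+1}\ge e^{-\bar\alpha}a_h\quad(h\ge1),\qquad a_1\ge\frac1{2+e^{4\beta}},\qquad\text{so}\quad a_h\le2e^{4\beta}a_{h+1}\quad(h\ge0).\tag{10}$$
If $(o,1)$ is plus, then either its five nearest neighbours in layers $\ge1$ are minus, or it lies in a tree with at least 6 rim faces. Thus
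$$a_1\le e^{-4\beta}+Ce^{-6\beta}.\tag{11}$$

### 3.2 Necks

Let $\mu^{(i)}$ be $\mu$ shifted up by $i$.

**Lemma 5.** *Let $i\ge1$. Let $\eta$ be a configuration with at most $t$ plus spins on a finite set $U$ of cells in layers $\le i$. If $E$ is a union of local increasing events, then*
$$\mu(E\mid\sigma_U=\eta)\le(1-a_1)^{-t}\mu^{(i)}(E).$$

*Proof.* Let $V$ be the plus set of $\eta$. Monotonicity in boundary conditions and FKG, applied in finite volume and passed to the limit, give
$$\mu(E\mid\sigma_U=\eta)\le\mu(E\mid\sigma_V=+)\le\mu^{(i)}(E\mid\sigma_V=+)\le\frac{\mu^{(i)}(E)}{\prod_{v\in V}\mu^{(i)}(\sigma_v=+)}.$$
For $v$ in layer $\ell\le i$, we have $\mu^{(i)}(\sigma_v=+)\ge\mu^{(\ell)}(\sigma_v=+)=1-a_1$. ∎

On $A_H$, call $i\in\{1,\dots,H-1\}$ a *neck* if all cells of $\mathcal K_H$ in layers $i$ and $i+1$ lie over a single square. The parts of $\mathcal K_H$ in layers $\le i$ and in layers $>i$ are then each connected.

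Let $N_{j,h}$ be the event that $A_{j+h}$ holds and none of $1,\dots,j$ is a neck of $\mathcal K_{j+h}$. It is a union of local increasing events, and $N_{0,h}=A_h$.

**Lemma 6.** *For $j\ge0$ and $h\ge1$, $\ \mu(N_{j,h})\le(Ce^{-5\beta})^j\,a_h$.*

*Proof.* Assume $j\ge1$, put $H=j+h$, and suppose $N_{j,h}$ holds. Let $i>j$ be the first neck, or $i=H$ if there is none. Let $K$ be the part of $\mathcal K_H$ in layers $\le i$.

*Choosing a tree.* Take a minimal connected family $T$ of slices of $K$ with these properties: it contains $(o,1)$, it meets every layer $1,\dots,i$, and it has at least two slices in each layer where $K$ does. We claim that any spanning tree of $T$ has maximum degree at most 6.

Remove a slice in layer $\ell$. Each resulting branch occupies an interval of layers that contains $\ell-1$ or $\ell+1$. Mark the two branches reaching highest, the two reaching lowest, one that meets layer $\ell$, and the one that contains $(o,1)$, whenever these exist. An unmarked branch could be deleted from $T$ without losing any of the required properties. So there are at most six branches, and $T$ is a tree.

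*The witness.* The rim of $T$ has at least 4 faces in each layer $1,\dots,i$. It has at least 2 spare faces in each layer where $K$ has more than one cell. Each $\ell\in\{1,\dots,i-1\}$ fails to be a neck, for one of two reasons.

- $K$ has more than one cell in layer $\ell$ or in layer $\ell+1$. Charge $\ell$ to a spare face of that layer. Each layer is charged at most twice.
- Both layers contain a single cell of $K$, over different squares. Then the cell beneath the upper one is minus, so the bottom face of the upper cell is excited. Add this face to the rim.

We obtain an excited set $F$, anchored at $(o,1)$, that borders only cells in layers $\le i$ and satisfies
$$|F|\ge5i-1.$$
If $i<H$, there is also a cell $v$ in layer $i+1$, within horizontal distance $|F|$ of $o$, that is joined to layer $H$ by a plus path in layers $>i$.

*Summation.* Fix $i$, $F$ and $v$, and condition on the spins of the cells that border $F$. If $F$ is excited, at most $|F|$ of them are plus. By Lemmas 4 and 5, the probability that $F$ is excited and $v$ is so joined is at most $(Ce^{-\beta})^{|F|}a_{H-i}$. For $i=H$ there is no $v$, and the same bound holds with $a_0=1$.

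There are at most $C^m$ pairs $(F,v)$ with $|F|=m$, and $a_{H-i}\le(2e^{4\beta})^{i-j}a_h$ by (10). Therefore
$$\mu(N_{j,h})\le\sum_{i>j}(Ce^{-\beta})^{5i-1}(2e^{4\beta})^{i-j}a_h\le(C'e^{-5\beta})^ja_h.\qquad∎$$

In particular, by (10),
$$\mu(A_h\text{ holds and 1 is not a neck of }\mathcal K_h)\le Ce^{-5\beta}a_{h-1}\le\varepsilon a_h\qquad(h\ge2).\tag{12}$$

**Lemma 7.** *For all $k,h\ge1$, $\ a_{k+h}\le(1+\varepsilon)a_ka_h$.*

*Proof.* Suppose $A_{k+h}$ holds and 1 is a neck. Let $i$ be the last neck with $i\le k$. Then $\mathcal K_i$ has exactly one cell in layer 1 and exactly one cell $z$ in layer $i$. Moreover, the translate $E_z$ of $N_{k-i,h}$ that starts from the cell above $z$ occurs. This event depends only on layers $>i$.

The event $\{\mathcal K_i=K\}$ fixes the spins of $K$ and of all cells in layers $1,\dots,i$ that touch $K$. Every cell of $K$ other than $(o,1)$ and $z$ has all six of its nearest neighbours fixed. By the Markov property, changing these cells to minus does not change the conditional probability of $E_z$. Lemma 5 with $t=2$ now gives
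$$\mu(E_z\mid\mathcal K_i=K)\le(1+\varepsilon)\mu(N_{k-i,h}).$$
Summing over $K$ and $i$, and using (12), Lemma 6 and (10), we get
$$(1-\varepsilon)a_{k+h}\le(1+\varepsilon)\sum_{i=1}^ka_i(Ce^{-5\beta})^{k-i}a_h\le(1+\varepsilon)a_ka_h\sum_{t\ge0}(2Ce^{-\beta})^t.\qquad∎$$

By Fekete's lemma, $\alpha=\lim\alpha_h/h$ exists. Lemma 7, (10) and (11) give
$$|\alpha_h-4\beta h|\le\varepsilon h,\qquad0\le\bar\alpha-\alpha\le\varepsilon.\tag{13}$$

### 3.3 One box

Write $A_h(y)$ for the translate of $A_h$ to the square $y$. Under $\mu_N$, let $D_y$ be the increasing event $\{(y,0)\in\mathcal C_+\}$. If it fails, the constant-spin component of $(y,0)$ within layer 0 is finite. Its outer boundary is excited and anchored at $(y,0)$, just as for a slice. By (8) and FKG,
$$\mu_N\big(A_h(y)\setminus D_y\big)\le\varepsilon\,\mu_N\big(A_h(y)\big).\tag{14}$$

**Lemma 8.** *Let $h\ge h_0(\beta)$, and let $B$ be an $L\times L$ box with $h^3\le L\le e^{\beta h}$. For all sufficiently large $N$,*
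$$\nu_N(M_B\ge h)=(1\pm\varepsilon)L^2a_h.$$

*Proof.* Put $R=\lceil\sqrt L\rceil$. As $h\to\infty$ we have $R=o(L)$, and by (13) both $e^{-R}$ and $L^2(Ce^{-\beta})^{8h}$ are $o(a_h)$.

If $M_B\ge h$, then by (7) some cell $(y,1)$ is joined, by a plus path in layers $\ge1$, to a cell over $B$ in a layer $\ge h$. For $y$ in $B^R$ we use that $A_h(y)$ holds, and for other $y$ we use (9). This gives
$$\limsup_N\nu_N(M_B\ge h)\le(L+2R)^2a_h+CLe^{-R}.$$

For the lower bound, consider the local event that $A_h$ holds, 1 is a neck of $\mathcal K_h$, and $\mathcal K_h$ stays within distance $R$ of $(o,1)$. Let $G_y$ be its translate to $y$. By (9), (12) and (14),
$$\liminf_N\mu_N(G_y\cap D_y)\ge(1-\varepsilon)a_h-e^{-R}.$$
For $y$ in the central box of side $L-2R$, the event $G_y\cap D_y$ implies $M_B\ge h$, by (7).

If $G_y$ and $G_{y'}$ both hold with $y\ne y'$, the two clusters are distinct, since each has a single cell in layer 1. Paths of slices up to layer $h$ then give two disjoint excited sets, anchored at $(y,1)$ and $(y',1)$, each of size at least $4h$. By Lemma 4 and the count of anchored sets, this has probability at most $(Ce^{-\beta})^{8h}$. Bonferroni's inequality yields
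$$\liminf_N\nu_N(M_B\ge h)\ge(L-2R)^2\big((1-\varepsilon)a_h-e^{-R}\big)-L^4(Ce^{-\beta})^{8h}.\qquad∎$$

## 4. Proof of Theorem 1

Put $\delta=1/(8d)$. Asymptotic notation refers to $s\to\infty$ and is uniform in $n,S,J,h$. We show that
$$-\log\nu(M_S<h)=(1\pm\varepsilon)\,sa_h\qquad\text{whenever}\quad|4\beta h-\log s|\le\tfrac\delta4\log s.\tag{15}$$
Let $\lambda=sa_h$. For $\beta>\beta_0(d)$ and $h$ in this range, (13) and Theorem 2(a) give
$$s^{-\delta/2}\le\lambda\le s^{\delta/2},\qquad\nu(M_x\ge h)\le C^ha_h\le s^{\delta/4}a_h.$$

Put $L=\lfloor s^{2\delta}\rfloor$ and $R=\lceil s^\delta\rceil$. Tile the plane by boxes of side $L+2R$, and keep the tiles contained in $\operatorname{int}S$. Let $B_1,\dots,B_T$ be their central $L\times L$ boxes, and let $S_0$ be the set of remaining squares of $S$. Then
$$|S_0|\le C\big(sR/L+|\partial S|L^2\big)\le Cs^{1-\delta}.$$
In particular $TL^2=(1-o(1))s$. Since $h^3\le L\le e^{\beta h}$, Lemma 8 provides an $N$ such that, for all $i$,
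$$q_i:=\nu_N(M_{B_i}\ge h)=(1\pm\varepsilon)L^2a_h=o(1).$$
Hence $\Pi:=\prod_i(1-q_i)=e^{-(1\pm\varepsilon)\lambda}$.

Let $E_i=\{M_{B_i}<h\}$. Applying Lemma 3 with $\nu'=\nu_N$ to one box at a time gives
$$\Big|\nu\Big(\bigcap_iE_i\Big)-\Pi\Big|\le se^{-R}.$$
A square $x$ of $S_0$ lies in at most one of the tiles. Omitting that tile, the same argument gives
$$\nu\Big(\{M_x\ge h\}\cap\bigcap_iE_i\Big)\le2\Pi\,\nu(M_x\ge h)+se^{-R}.$$
Summing over $x$ in $S_0$, we find
$$\left|\frac{\nu(M_S<h)}{\Pi}-1\right|\le Cs^{-3\delta/4}\lambda+2s^2e^{2\lambda-R}=o\big(\min(1,\lambda)\big).$$
This proves (15).

Write $m=m_s^*$. Its definition and (10) give $e^{2\beta-\bar\alpha}\le\gamma<e^{2\beta}$. By (13), for $\beta>\beta_0(d)$ and large $s$, both $h=m+k$ and $h=m-k$ lie in the range of (15) whenever $0\le k\le\beta^{-2}\log s$. By (10) and Lemma 7,
$$\gamma e^{-\bar\alpha k}\le sa_{m+k}\le(1+\varepsilon)\gamma e^{-\alpha_k},\qquad(1-\varepsilon)\gamma e^{\alpha_k}\le sa_{m-k}\le\gamma e^{\bar\alpha k}.$$
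The second pair of inequalities and (15) give (3). For $k\ge1$, (11) gives $sa_{m+k}\le Ce^{-2\beta}$. So (15) yields $\nu(M_S\ge m+k)=(1\pm\varepsilon)sa_{m+k}$, and the first pair gives (2). The claims about $\alpha$ were proved with (13). ∎

## 5. Proof of Theorem 2(b)

Let $r=\lfloor\Delta/3\rfloor$, and let $B$ be the square $x$ enlarged by $r$ on every side. Then $B^r\subset\operatorname{int}S$.

The projection of $\mathcal P_x$ is connected and is covered by the hulls of the atoms of $\omega$. These hulls are nested or disjoint, so a nonempty pillar projects into a single hull, which contains $x$. By (4) and Lemma 2, the pillar projects into $\operatorname{int}B$ except with probability $e^{-c\beta r}$. For a pillar $P$ projecting into $\operatorname{int}B$, the event $\{\mathcal P_x=P\}$ depends only on the horizontal faces over $B$. So Lemma 3 gives, for every finite set $\mathcal A$ of pillars and all large $N$,
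$$\nu(\mathcal P_x\in\mathcal A)\le\nu_N(\mathcal P_x\in\mathcal A)+e^{-c\beta\Delta}.$$

The event $\{\mathcal P_x\in\mathcal A\}$ depends on finitely many spins of $\sigma_{\mathcal I}$. Each of these is the corresponding spin of $\sigma$, flipped once for every finite contour that encloses it. By the usual Peierls bound, it is approximated by local functions of $\sigma$, uniformly in $N$. We may therefore let $N\to\infty$. Taking the supremum over $\mathcal A$ gives
$$\big\|\nu(\mathcal P_x\in\cdot)-\mu(\mathcal P_o\in\cdot)\big\|_{\rm TV}\le e^{-c\beta\Delta}.\tag{16}$$

Under $\mu_N$, the event $A_h\cap D_o$ implies $\operatorname{ht}\mathcal P_o\ge h$, because $\sigma_{\mathcal I}$ is plus on $\mathcal C_+$. By (14), and by (16) applied to $\nu_N$ with $N\to\infty$,
$$\mu(\operatorname{ht}\mathcal P_o\ge h)\ge(1-\varepsilon)a_h\ge e^{-5\beta h}.$$
Dividing (16) by this bound proves both assertions when $h/\Delta$ is at most a small absolute constant. ∎
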